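# Roton and phonon instabilities of dipolar excitons in a gated semiconductor layer

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Bogoliubov stability of condensed dipolar excitons in a semiconductor layer, using the exact condensate profile and including the electrodes that polarize the excitons. For every width and density we prove that nearby electrodes replace the roton instability by a phonon instability, whose threshold we find exactly in elliptic integrals. For wide layers we derive the lowest excitation branch and the whole stability diagram with controlled errors. The known threshold is the leading term for remote electrodes. Electrodes in contact with a wide layer lower the critical density by a factor $\pi^2$.

## I. Introduction

A dipolar condensate confined along the dipole axis can develop a roton minimum even when correlations are weak [1]. For harmonic confinement, the stability boundary has been mapped numerically [2], and the effect of quantum fluctuations has been studied [3,4].

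Fedorov, Kurbakov, and Lozovik [5] predicted this effect for excitons in a hard-wall layer of width $L$. With a flat Thomas–Fermi profile and sinusoidal trial functions, they found that the instability is always of the roton type. Their threshold for a wide layer is

$$g_d-g_s\approx\frac{\pi\hbar}{L}\sqrt{\frac{3g_d}{mn_0}},\tag{1}$$

where $g_s$ and $g_d$ are the contact and dipolar couplings, $m$ is the exciton mass, and $n_0$ is the density. This calculation assumes an unbounded uniform dielectric, although the polarizing field has to be applied by electrodes.

Image interactions have been considered for electron–hole bilayers [6] and for oscillations of a trapped dipolar cloud near a superconductor [7]. The closest precedent for our problem comes from ferroelectrics. Chensky and Tarasenko [8] showed that a film separated from its electrodes by dead layers orders uniformly if these layers are thin and forms domains otherwise (see Sec. II C of Ref. [9]). Their reference state is uniform across the film, whereas a condensate vanishes at the walls.

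Here we treat the gated layer without the Thomas–Fermi or variational approximation. Our main result, Theorem 1, holds for every width and density. It gives explicit criteria for the type of the instability and the exact stability boundary for nearby electrodes. We know of no earlier closed-form boundary for a dipolar layer with a self-consistent profile.

Theorems 2 and 3 concern wide layers. They prove Eq. (1), correct the next term implied by Ref. [5], and extend the spectrum and the threshold to any electrode distance. The static problem reduces in this limit to that of Refs. [8,9], to which the limiting threshold function is due. The new elements are the reduction with its error bounds, a leading-order shift of the electrode distance caused by the healing layer, and the spectrum.

Section II describes the mechanism, Section III states the results, Section IV applies them to GaAs, and Section V concludes. The proofs are in the two appendices.

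## II. Excitons in a gated layer: roton *vs.* phonon

This section is qualitative and is not used in the proofs. Define

$$g=g_s+2g_d,\qquad \kappa=\frac{3g_d}{g},\qquad \delta=\kappa-1=\frac{g_d-g_s}{g},\qquad \xi=\frac{\hbar}{\sqrt{m\mu}},\tag{2}$$

where $\mu\approx gn_0$. Our $\xi$ is $\sqrt2$ times the healing length of Ref. [5].

Consider a density wave with in-plane wave number $k$ and normal wave number $q\ll k$. In units of $\xi$ and $\mu$, its bulk energy obeys $\varepsilon^2\approx q^2-\delta k^2+k^4/4$. For $\delta>0$, long waves are therefore stabilized only by $q^2$.

A wave that reaches the faces of the layer leaves bound charge there. Without electrodes this charge costs so much energy that $q\approx\pi/L$, which leads to Eq. (1). An electrode compensates the charge and lets $q$ decrease with $k$. The compensation is incomplete even at contact, because the charge sits inside the healing layer, at a mean depth $\xi/2$. The type of the instability thus depends on the electrode distance measured in healing lengths, however wide the layer is.

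## III. Stability diagram

As in Ref. [5], the excitons are one-component bosons at zero temperature, with a fixed dipole moment $d$ along $z$. They occupy the layer $|z|<a=L/2$, of permittivity $\epsilon$, and $g_d=4\pi d^2/3\epsilon$.

On each side there is a barrier of thickness $h\in[0,\infty]$ and permittivity $\epsilon/\eta$, followed by an ideal electrode at fixed potential. The Gross–Pitaevskii energy is

$$\int\left[\frac{\hbar^2}{2m}|\nabla\Psi|^2+\frac{g_s-g_d}{2}|\Psi|^4+\frac{\epsilon(z)}{8\pi}|\nabla\varphi|^2\right]d^3r .\tag{3}$$

Here $\nabla\cdot(\epsilon(z)\nabla\varphi)=4\pi d\,\partial_z|\Psi|^2$, and $\varphi=0$ on the electrodes. The model of Ref. [5] is the case $h=\infty$, $\eta=1$. We assume $g>0$ and use units $\hbar=m=g=1$.

The laterally uniform condensate satisfies

$$-\psi''+2\psi^3=2\mu\psi,\qquad \psi(\pm a)=0,\tag{4}$$

where $\mu$ is the chemical potential with a constant electrostatic shift removed. The positive solution is [10]

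$$\psi=\sqrt n\,\mathrm{sn}\big(K(1-z/a)\,\big|\,\theta\big),\qquad n=\frac{\theta K^2}{a^2},\qquad \mu=\frac{(1+\theta)K^2}{2a^2}.\tag{5}$$

Here $K$ and $E$ are the complete elliptic integrals with parameter $\theta\in(0,1)$. The areal density is $2K(K-E)/a$, so $\theta$ covers all densities.

Put $s=k^2$. The Bogoliubov energies are determined by (Appendix I A)

$$(A_-+s)H_sf=4\varepsilon^2f,\qquad H_s=A_++s-4\kappa\,\psi G_s\psi,\tag{6}$$

with $A_-=-\partial_z^2+2\psi^2-2\mu$, $A_+=A_-+4\psi^2$, and Dirichlet conditions at the walls. The operator $G_s$ maps $\rho$ to the solution $\Phi$ of

$$\Phi-\frac{\Phi''}{s}=\rho,\qquad \Phi'(\pm a)=\mp s\,\ell(s)\,\Phi(\pm a),\qquad \ell(s)=\eta\,\frac{\tanh kh}{k}.\tag{7}$$

The layer is *stable* if $\varepsilon^2\ge0$ for all modes. The modes with a given $k$ are stable exactly when $\kappa\le\kappa_*(s)$, where $1/\kappa_*(s)$ is the largest eigenvalue of $4(A_++s)^{-1}\psi G_s\psi$. The threshold is therefore

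$$\kappa_c=1+\delta_c=\inf_{s>0}\kappa_*(s).$$

We say that the instability is of the *phonon type* if $\kappa_*(s)>\kappa_*(0)$ for all $s>0$, and of the *roton type* if $\kappa_c<\kappa_*(0)$.

The criteria below involve only derivatives and integrals of the profile (5). Let $u=\partial\psi/\partial\mu$ at fixed $a$, $R=2\psi u$, and $M=\int_0^aR\,dz$. Differentiating the areal density gives

$$\frac Ma=\frac{\theta K^2-(K-E)^2}{K\,[(1+\theta)E-(1-\theta)K]}.\tag{8}$$

Define also

$$\kappa_0=\frac{a+\eta h}{M},\qquad B(z)=\int_0^z(\kappa_0R-1)\,dz',\qquad I=\frac{\int_0^aB^2dz+\eta h^3/3}{\int_0^au^2dz}.\tag{9}$$

**Theorem 1.** *Let the width, the density, and $\eta>0$ be arbitrary. Then $\kappa_*(0)=\kappa_0$. The equations $I=1$ and $I=\kappa_0$ are cubic in $h$ and have unique positive roots $h_1$ and $h_2$, with $h_1<h_2$.*

*(a) If $0\le h\le h_1$, the instability is of the phonon type, and the layer is stable if and only if*

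$$\frac{g_s}{g_d}\ \ge\ \frac{3L}{L+2\eta h}\,\frac{\theta K^2-(K-E)^2}{K\,[(1+\theta)E-(1-\theta)K]}-2 .\tag{10}$$

*(b) If $h_2<h\le\infty$, the instability is of the roton type, and every critical wave number satisfies $k_c^2\le2n\delta_c$.*

*(c) The condition $g_s/g_d\ge3M/a-2$ is necessary and sufficient for the layer to be stable at all electrode distances. Its right-hand side lies strictly between $0$ and $1$.*

In particular, purely dipolar excitons ($g_s=0$) between contact electrodes are unstable at every density. Without electrodes, Ref. [5] finds an instability only in the Thomas–Fermi regime.

For wide layers we also set $\mu=1$, so that lengths are measured in units of $\xi$. Let $q=q(k)\in(0,\pi/L)$ solve

$$q\tan\frac{qL}{2}=\eta k\tanh kh+\frac{k^2}{2}.\tag{11}$$

Without its last term, this is the electrostatic matching condition, Eq. (34) of Ref. [9]. The last term comes from the healing layer.

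**Theorem 2.** *As $L\to\infty$, uniformly in $h\in[0,\infty]$ and $\eta>0$,*

$$\delta_c=\inf_{k>0}\left(\frac{k^2}{4}+\frac{q^2}{k^2}\right)+O(L^{-2}).\tag{12}$$

*If $\delta\le\delta_c$ and $Lk^2$, $Lq^2/k^2$, $L|\delta|$ stay bounded, the lowest branch is*

$$\varepsilon_k^2=q^2-\delta k^2+\frac{k^4}{4}+O(k^2L^{-2}).\tag{13}$$

To make the diagram explicit, put $b=1+2\eta h$ and

$$\Gamma(b)=\min_{0\le x<\pi/2}\left[\frac{x\tan x}{b}+bx\cot x\right],\qquad 
\Gamma_m(b)=\min_{0\le x<\pi/2}\left[\frac{2x\tan x}{b}+\frac{2bx\cos^2x}{x+\sin x\cos x}\right].\tag{14}$$

Up to normalization, $\Gamma$ is the Chensky–Tarasenko function, Eq. (36) of Ref. [9]. It equals $b$ for $b\le\sqrt3$ and increases to $\pi$ as $b\to\infty$.

**Theorem 3.** *Fix $\eta$ and let $L\to\infty$.*

*(a) The threshold is*

$$L\delta_c=\Gamma(b)+O(L^{-1})\quad(h\text{ bounded}),\qquad 
L\delta_c=\pi-\frac1\eta\sqrt{\frac{2\pi}{L}}+O(L^{-1})\quad(h=\infty).\tag{15}$$

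*(b) For all sufficiently large $L$, the instability is of the phonon type if and only if $h\le h_2$. Moreover,*

$$h_{1,2}=\frac{\sqrt3-1}{2\eta}+O(L^{-1}).\tag{16}$$

*(c) For fixed $b\in(\sqrt3,\infty]$ and large $L$, the critical wave number is unique. If $b=\infty$, then $Lk_c^2\to2\pi$. Otherwise $Lk_c^2\to4x\tan x/b$, where $x\in(0,\pi/2)$ solves*

$$b^2=\tan^2x\;\frac{x+\sin x\cos x}{x-\sin x\cos x}.\tag{17}$$

*(d) For finite $b>\sqrt3$ we have $\Gamma_m<\Gamma$. If $L\delta$ is fixed in $(\Gamma_m,\Gamma)$ and $L$ is large, the layer is stable and its lowest branch has a maxon and a roton.*

For $h=\infty$, the term $\pi$ in Eq. (15) is Eq. (1). Expanding the variational spectrum of Ref. [5] gives $\pi-\frac12\sqrt{2\pi/L}$, which contains only half of the correct second term.

For $h=0$, the constant $\pi$ is replaced by $1$. At given couplings and width, the critical density is proportional to the square of this constant, so it drops by a factor $\pi^2$.

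## IV. Experimental realization

We take the GaAs parameters of Ref. [5]: $L=4\ \mu$m, $m=0.415m_0$, and $\mu=1.27$ K. They give $\xi=41$ nm and $L/\xi\approx98$. For barriers with $\eta=1$, the leading terms of Theorem 3 give the following values. The third to fifth rows correspond to $x=\pi/4$, $\pi/3$, and $5\pi/12$ in Eq. (17).

| $h$ (nm) | $L\delta_c/\xi$ | critical $g_s/g_d$ | critical wavelength ($\mu$m) |
|---|---|---|---|
| 0 | 1 | 0.97 | $\infty$ |
| 15 | 1.73 | 0.95 | $\infty$ |
| 23 | 2.04 | 0.94 | 2.1 |
| 35 | 2.30 | 0.93 | 1.5 |
| 72 | 2.67 | 0.92 | 1.2 |
| $\infty$ | 3.14 | 0.91 | 1.0 |

In the last row, the second term of Eq. (15) lowers $3.14$ to $2.89$. The roton instability requires barriers thicker than about 15 nm. Above this value, the barrier thickness tunes the roton wavelength.

These estimates refer to the model (3). It omits the Lee–Huang–Yang correction, which shifts roton thresholds [3] and need not be small at this density. It also omits the finite screening length of real electrodes and the attraction of a single exciton to its own image.

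## V. Conclusions

The type of the instability of an exciton layer is controlled by the electrode distance. For nearby electrodes it is a phonon instability, with the exact boundary (10) at every width and density. For remote electrodes it is a roton instability. In wide layers the two regimes meet at $h\simeq(\sqrt3-1)\xi/2\eta$, and Eqs. (11)–(13) describe both.

For layers that are not wide, two points remain open. We have not determined the type of the instability for $h_1<h\le h_2$, and we have no closed form for the roton threshold.

## Appendix I. Bogoliubov theory for a layer of arbitrary width

### A. Bogoliubov–de Gennes equations

Consider a density variation $\rho(z)e^{i\mathbf{k}\cdot\mathbf r}$, and write the normal electric displacement as $-\epsilon(z)\varphi'+4\pi d\rho=4\pi d\,\Phi$. Gauss's law reads $4\pi d\,\Phi'=-\epsilon(z)s\varphi$. Hence $\Phi-\Phi''/s=\rho$ in the layer, and $\Phi\propto\cosh k(a+h-|z|)$ in each barrier. Continuity of $\Phi$ and $\Phi'/\epsilon(z)$ gives Eq. (7).

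The potential acting on an exciton is $(g_s-g_d)\rho+d\varphi'=g\rho-3g_d\Phi$. At $k=0$ the function $\Phi$ is constant, which gives Eq. (4). Linearizing with $\Psi\propto\psi+f+i\tilde f$ gives $2\partial_tf=(A_-+s)\tilde f$ and $2\partial_t\tilde f=-H_sf$, which is Eq. (6).

Since $A_-\psi=0$ and $\psi>0$, we have $A_-\ge0$ and $A_+>0$. The lowest branch therefore obeys

$$4\varepsilon_k^2=\min_f\frac{\langle f,H_sf\rangle}{\langle f,(A_-+s)^{-1}f\rangle},\tag{A1}$$

and stability is equivalent to $H_s\ge0$ for all $s$.

The kernels of $G_s$ and $(A_++s)^{-1}$ are positive. By the Perron–Frobenius theorem, the eigenvalue $1/\kappa_*$ is simple, and the ground state of $H_s$ is positive and even. From now on we use even functions, and $\int$ means $\int_0^adz$.

With $P=-\Phi'/s$, Eq. (7) becomes

$$\Phi'=-sP,\qquad P'=\rho-\Phi,\qquad P(0)=0,\qquad P(a)=\ell\,\Phi(a).\tag{A2}$$

Its variational form is

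$$\langle\rho,G_s\rho\rangle=\max_\Phi\Big[\int(2\rho\Phi-\Phi^2)-W[\Phi]\Big],\qquad W[\Phi]=\frac1s\int\Phi'^2+\ell\,\Phi(a)^2 .\tag{A3}$$

Thus $0\le G_s\le1$, and $G_s$ increases with $s$ and decreases with $h$. In particular,

$$H_s\ge A_-+s-4\delta\psi^2,\qquad \kappa_*(s)\ge1+\frac{s}{4n}.\tag{A4}$$

Equation (A3) also gives $\langle f,H_sf\rangle=\min_\Phi Q[f,\Phi]$, where

$$\begin{aligned}Q&=\langle f,(A_++s)f\rangle+4\kappa\Big[\int(\Phi^2-2\psi f\Phi)+W\Big]\\
&=\langle f,(A_-+s)f\rangle-4\delta\int\psi^2f^2+4\kappa\Big[\int(\Phi-\psi f)^2+W\Big].\end{aligned}\tag{A5}$$

The function $\kappa_*$ is analytic for $s>0$. For finite $h$ it is analytic at $s=0$ too, because Eq. (A2) is uniquely solvable there, with $\Phi=\int\rho/(a+\eta h)$.

Let $f$ be the zero mode at $\kappa=\kappa_*(s)$, and let $(\Phi,P)$ solve Eq. (A2) with $\rho=\psi f$. First-order perturbation theory gives

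$$4\kappa_*'(s)\int\psi f\Phi=\int f^2-4\kappa_*\Big[\int P^2-\ell'(s)\Phi(a)^2\Big].\tag{A6}$$

### B. Properties of the order parameter

Differentiating Eq. (4) with respect to $\mu$ gives $A_+u=2\psi$ and $u'(0)=u(a)=0$. Hence $u>0$ on $[0,a)$. Put $r=u/2\psi$, so that $R=4\psi^2r$ and $Rr=u^2$.

**Lemma 1.** *For every $\theta\in(0,1)$ and finite $h\ge0$:*

1. *$R-u'>1$ on $[0,a]$, and $R'<0$ at every point of $[0,a)$ where $R\le1$.*
2. *$r$ is nondecreasing, and $r<1/2n$.*
3. *$2a/3<M<a$.*
4. *$B\ge0$, and $u-B$ is strictly decreasing.*

*Proof.* By Eq. (5), both $\mu$ and $2\mu-n=K^2/a^2$ increase with $\theta$. The positive quantity $2(\mu-n)=(1-\theta)K^2/a^2$ decreases, because

$$\sqrt{1-\theta}\,K=\int_0^{\pi/2}\Big(1+\frac{\theta}{1-\theta}\cos^2\phi\Big)^{-1/2}d\phi .$$

Therefore $n_\mu=dn/d\mu$ lies in $(1,2)$. The first integral of Eq. (4) is $\psi'^2=(\mu-\psi^2)^2-(\mu-n)^2$. It implies $\mu-\psi^2+\psi'>0$ and $\psi'(a)^2=n(2\mu-n)$.

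(1) Let $X=R-u'-1$. The equation for $u$ gives

$$X'+2\psi X=2(\mu-\psi^2+\psi')\,u\ge0 .$$

Since $X(0)=n_\mu-1>0$, we have $X>0$ everywhere. Where $R\le1$, this forces $u'<0$, and so $R'=2\psi'u+2\psi u'<0$. As $R(0)>1$ and $R(a)=0$, the function $R$ crosses each level in $(0,1]$ exactly once.

(2) The function $\psi^2r'=(u'\psi-u\psi')/2$ vanishes at both ends. Its derivative is $\psi^2(R-1)$, which changes sign once, from plus to minus. Hence $r'\ge0$. At the wall,

$$r(a)=\frac14\,\partial_\mu\ln\psi'(a)^2=\frac14\left[\frac{n_\mu}{n}+\frac{2-n_\mu}{2\mu-n}\right]<\frac1{2n}.$$

(3) We have $M=\langle u,A_+u\rangle\ge\int R^2>M^2/a$, so $M<a$. The Cauchy–Schwarz inequality also gives

$$M=4\langle\psi,A_+^{-1}\psi\rangle\ge\Big(\int\psi^2\Big)^2\Big/\int\psi^4 .$$

Let $\phi$ be the positive multiple of $\cos(\pi z/2a)$ with $\int\phi^2=\int\psi^2$. The Wronskian $\psi'\phi-\psi\phi'$ vanishes at both ends, and its derivative is $\psi\phi$ times a decreasing function. So $\psi/\phi$ increases, and $\phi^2-\psi^2$ changes sign once, from plus to minus. Since $\phi^2+\psi^2$ decreases, $\int\psi^4<\int\phi^4=\frac{3}{2a}(\int\psi^2)^2$. Thus $M>2a/3$.

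(4) By (3), $\kappa_0>1$. Hence $B'=\kappa_0R-1$ changes sign once, from plus to minus. Together with $B(0)=0$ and $B(a)=\eta h$, this gives $B\ge0$. Finally, $(u-B)'=-X-(\kappa_0-1)R<0$. ∎

### C. Proof of Theorem 1

*Long waves.* Let $h$ be finite. At $s=0$ and $\kappa=\kappa_0$, the function $f=2\kappa_0u$ is a positive zero mode, with $\Phi=1$ and $P=B$. Hence $\kappa_*(0)=\kappa_0$. Since $\ell'(0)=-\eta h^3/3$, Eq. (A6) gives

$$\kappa_*'(0)=\frac{\kappa_0-I}{M}\int u^2 .\tag{A7}$$

For $h=\infty$, Eq. (A3) shows that $\|G_s\|\to0$ as $s\to0$, so $\kappa_*(0)=\infty$.

*The two roots.* We have $B=B|_{h=0}+(\eta h/M)\int_0^zR$, and both terms are nonnegative. So $I$ is a cubic in $h$ with positive coefficients. At $h=0$ we have $u(a)=B(a)=0$, and Lemma 1(4) gives $0\le B<u$ on $[0,a)$. Thus $I<1<\kappa_0$ at $h=0$. Since $I$ is increasing and convex in $h$, and $\kappa_0$ is linear, the roots exist, are unique, and satisfy $0<h_1<h_2$.

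*The critical wave number.* Suppose $\kappa_*$ has a global minimum at $s>0$. Since $s\ell(s)$ is nondecreasing, $-s\ell'\le\ell$. Equation (A6) then gives $s\int f^2\le4\kappa_cW$. The second form of Eq. (A5) now yields $0=Q\ge\int(2s-4\delta_c\psi^2)f^2$, so

$$s\le2n\delta_c .\tag{A8}$$

*Part (b).* For finite $h>h_2$, Eq. (A7) gives $\kappa_c<\kappa_0$, and for $h=\infty$ this is obvious. By Eq. (A4) the minimum is attained, and Eq. (A8) applies.

*Part (a).* Let $I\le1$, and suppose that $\kappa_*(s)\le\kappa_0$ for some $s>0$. Then the global minimum is attained at some $s>0$, which we now fix. Equation (A8) and Lemma 1(2) imply

$$1+sr<\kappa_0 .\tag{A9}$$

Set $\kappa=\kappa_0$. Since $\kappa_0\ge\kappa_*(s)$, there is a pair $(f,\Phi)$ with $\Phi>0$ and $Q\le0$.

The positive function $u$ is a zero mode of $A_+-1/r$, so $A_+\ge1/r$. Insert this in the first form of Eq. (A5) and minimize pointwise over $f$. This gives

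$$0\ge\frac{Q}{4\kappa_0}\ge S[\Phi]:=W[\Phi]-\int V\Phi^2,\qquad V=\frac{\kappa_0R}{1+sr}-1 .$$

By Eq. (A9) and $Rr=u^2$, on $[0,a)$ we have

$$R-1<V<B'-su^2 .\tag{A10}$$

Thus $V(0)>0$, while $V(a)=-1$. At any zero of $V$ we have $R<1$, so $V'<0$ there by Lemma 1(1,2). Hence $V$ has a single zero $z_0$.

Replace $\Phi$ by $\max\{0,\ \Phi(z_0)-\int_{z_0}^z|\Phi'|\}$. The new function is no smaller than the old one where $V>0$ and no larger where $V<0$. The modulus of its derivative is no larger either. So we may assume that $\Phi$ is nonnegative, nonincreasing, and nonzero, with $S[\Phi]\le0$.

Now use the upper bound in Eq. (A10), integrate $B'\Phi^2$ by parts, and note that $\eta h-\ell(s)\le s\eta h^3/3$. We obtain

$$S[\Phi]>\frac1s\int(\Phi'+sB\Phi)^2+s\Big[\int(u^2-B^2)\Phi^2-\frac{\eta h^3}{3}\Phi(a)^2\Big].\tag{A11}$$

Let $J(z)=\int_0^z(u^2-B^2)$. The condition $I\le1$ says that $J(a)\ge\eta h^3/3$. By Lemma 1(4), $J'$ changes sign at most once, from plus to minus, so $J\ge0$ on $[0,a]$. The bracket in Eq. (A11) equals

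$$\Big(J(a)-\frac{\eta h^3}{3}\Big)\Phi(a)^2-\int J\,(\Phi^2)'\ \ge\ 0 .$$

Thus $S[\Phi]>0$, a contradiction. The instability is of the phonon type, and the condition $\kappa\le\kappa_0$ is Eq. (10).

*Part (c).* By Eq. (A3), $\kappa_c$ is nondecreasing in $h$. Apply part (a) at $h=0$ and Lemma 1(3). ∎

## Appendix II. Wide layers

### A. The healing layer

Set $\mu=1$ and $y=a-z$. Equation (5) gives $K\ge a$, so $1-\theta$ and $1-n$ are $O(e^{-2a})$. Equation (8) then gives $M=a-\frac12+O(e^{-a})$. The first integral implies $|\psi'|\ge n-\psi^2$. Hence $\psi\ge\sqrt n\tanh(\sqrt n\,y)$, and $0<1-\psi^2\le Ce^{-y}$.

From $A_+\ge1/r$ and Lemma 1(2) we have $A_+\ge2n$. For large $a$ and complex $|t|\le1$, the kernel $\mathcal G_t$ of $(A_++t)^{-1}$ therefore satisfies

$$|\mathcal G_t(z,z')|\le Ce^{-|z-z'|/2}.\tag{A12}$$

This is the Combes–Thomas estimate [11]. Indeed, $v=e^{|z-z'|/2}\mathcal G_t(\cdot,z')$ obeys $\langle v,(A_++\mathrm{Re}\,t-\frac14)v\rangle=\mathrm{Re}\,v(z')$. The left-hand side controls $\|v\|_{H^1}^2$, and hence $\|v\|_\infty^2$, uniformly in $a$.

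Since $(A_++t)\psi=(4+t)\psi-4\psi(1-\psi^2)$, it follows that

$$(A_++t)^{-1}\psi=\frac{\psi}{4+t}+O(e^{-y/2}),\tag{A13}$$

with a remainder analytic in $t$. In particular, $u-\frac12$, $R-1$, and $\Omega(z):=\int_0^z(R-1)$ are all $O(e^{-y/2})$. Also $\Omega(a)=M-a=-\frac12+O(e^{-a})$.

Let $\chi_t=4\psi(A_++t)^{-1}\psi$, so that $\chi_01=R$. Equation (A13) and Cauchy's estimate give, for small $t$,

$$\chi_t1=R-\frac t4+O\big(|t|^2+|t|e^{-y/2}\big).\tag{A14}$$

Consider $H(t,s)=A_++t-4\kappa\psi G_s\psi$, so that $H_s=H(s,s)$. Its zero modes are $f=4\kappa(A_++t)^{-1}\psi\Phi$, where

$$\Phi'=-sP,\qquad P'=(\kappa\chi_t-1)\Phi,\qquad P(0)=0,\tag{A15}$$

and $P(a)=\ell\,\Phi(a)$. Introduce $\sigma=as$, $F=a(\delta-t/4)$, and $x^2=\sigma F$.

**Lemma 2.** *Let $at$, $as$, $a\delta$ range over a bounded complex set. For large $a$, Eq. (A15) has a unique solution for each $\Phi(0)$, analytic in these parameters. For $\Phi(0)=1$, uniformly on $[0,a]$,*

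$$\Phi=\cos\frac{xz}{a}+O(a^{-1}),\qquad P=\Omega\Phi+\frac Fx\sin\frac{xz}{a}+O(a^{-1}).\tag{A16}$$

*Proof.* The kernel of $\chi_t$ is symmetric, so

$$\int_0^z(\chi_t\Phi-\Phi\,\chi_t1)=\int_0^zdz_1\int_z^adz_2\,\chi_t(z_1,z_2)\,[\Phi(z_2)-\Phi(z_1)]=:T(z).$$

By Eq. (A12), $|T|\le C\|\Phi'\|_\infty$. Put $Y=P-\Omega\Phi$. Then Eq. (A15) is equivalent to

$$\Phi=\Phi(0)-s\int_0^z(Y+\Omega\Phi),\qquad 
Y=\int_0^z(\kappa\chi_t1-R)\Phi-\int_0^z\Omega\Phi'+\kappa T,$$

where $\Phi'$ stands for $-s(Y+\Omega\Phi)$, also inside $T$.

By Eq. (A14), $\kappa\chi_t1-R-F/a$ has $L^1$ norm $O(1/a)$. In addition, $\int|\Omega|=O(1)$ and $s=O(1/a)$. The system therefore differs from

$$\Phi=\Phi(0)-\frac\sigma a\int_0^zY,\qquad Y=\frac Fa\int_0^z\Phi$$

by an analytic operator of norm $O(1/a)$ on $C[0,a]^2$. This Volterra system has a uniformly bounded inverse, and a Neumann series gives the claim. ∎

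### B. Proof of Theorem 2

Let $\lambda=\ell+\frac12$. Dividing the boundary condition at $z=a$ by $\lambda$ turns it into

$$D_0(F)+O(a^{-1})=0,\qquad D_0(F)=\cos x-\frac F\lambda\,\frac{\sin x}{x}.\tag{A17}$$

The error is analytic in the parameters and uniform in $\lambda\ge\frac12$.

For $\sigma\ge0$, the function $D_0$ decreases from $F=-\infty$ up to its first zero $F_0$. At this zero,

$$x\tan x=\sigma\lambda,\qquad 0\le x<\frac\pi2,\qquad F_0=\lambda x\cot x=\frac{aq^2}{k^2},\qquad 
D_0'(F_0)=-\frac{\cos x+x/\sin x}{2F_0}.$$

So, as long as $\sigma$ and $F_0$ stay bounded, the first zero of Eq. (A17) is $F=F_0+O(1/a)$.

*Threshold.* Take $t=s$. By Eq. (A4), $H_s\ge0$ at $F=0$. Increasing $\delta$ up to the first zero gives

$$a\,[\kappa_*(s)-1]=\frac\sigma4+F_0+O(a^{-1}).\tag{A18}$$

We use this for $\sigma\le8$ and $F_0\le2$. Since $F_0\le\pi^2/4\sigma$, the point $\sigma=\pi$ belongs to this set, and $\sigma/4+F_0\le\pi/2$ there. Outside the set, $\sigma/4+F_0>2$. It remains to show that $a(\kappa_*-1)\ge2-O(1/a)$ outside the set.

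For $\sigma>8$ this follows from Eq. (A4). Next, $F_0$ decreases with $s$, because $\lambda$ is nonincreasing and $s\lambda$ increases. So if $F_0(s)>2$, then $s<s_1$, where $F_0(s_1)=2$. In that case $H_s\ge H(0,s_1)$. The latter operator is nonnegative at $\delta=0$, and by Eq. (A17) with $t=0$ it stays so up to $a\delta=2-O(1/a)$. This proves Eq. (12).

*Spectrum.* Let $\nu\ge0$ be the lowest eigenvalue of $H_s$. Then $t=s-\nu$ is the largest $t$ for which $H(t,s)$ has a zero mode. This operator is positive for $t>4|\delta|$. Lowering $t$ down to the first zero of Eq. (A17) gives

$$\nu=s-4\delta+\frac{4q^2}{s}+O(a^{-2}).$$

Equation (A1) implies $4\varepsilon_k^2\ge s\nu$.

For the upper bound, insert the ground state $f=4\kappa(A_++t)^{-1}\psi\Phi$ in Eq. (A1). For any $v$,

$$s\langle f,(A_-+s)^{-1}f\rangle\ge\|f\|^2-\|f-v\|^2-\frac1s\langle v,A_-v\rangle .$$

Choose $v=\psi\Phi$. Equations (A12), (A13), and (A16) give $f-v=O(e^{-y/2}+1/a)$. Hence $\|f-v\|^2=O(1)$, while $\|f\|^2$ is of order $a$. Also $\langle v,A_-v\rangle/s=s\int\psi^2P^2=O(1)$. Therefore $4\varepsilon_k^2\le s\nu\,[1+O(1/a)]$. Since $\nu=O(1/a)$, Eq. (13) follows. ∎

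### C. Proof of Theorem 3

*Bounded $h$.* Here $\lambda=b/2+O(1/a)$ for bounded complex $\sigma$. The zero of $D_0$ is simple, so by Rouché's theorem Eq. (A18) extends analytically to a fixed complex neighborhood of $[0,8]$. By Cauchy's estimates, $2a(\kappa_*-1)$ converges in $C^2[0,8]$, at the rate $1/a$ and uniformly in $h$, to

$$\Lambda(\sigma)=\frac{x\tan x}{b}+bx\cot x,\qquad \sigma=\frac{2x\tan x}{b}.$$

This proves the first formula in Eq. (15).

With $w=\tan^2x/b^2$,

$$\sigma=\int_0^b\frac{2w\,dv}{1+v^2w},\qquad \Lambda=\int_0^b\frac{1+w}{1+v^2w}\,dv .$$

Thus $d\sigma/dw>0$, and

$$(1+w)^2\frac{d\Lambda}{dw}=N(w):=\int_0^b(1-v^2)\Big(\frac{1+w}{1+v^2w}\Big)^2dv .$$

Direct calculation gives

$$N'(w)=2\int_0^b\frac{(1-v^2)^2(1+w)}{(1+v^2w)^3}\,dv>0,\qquad N(0)=b-\frac{b^3}3,\qquad N(1)=\frac{4b}{1+b^2}.$$

So $\Lambda''>0$ at every zero of $\Lambda'$, including a possible zero at $\sigma=0$. A zero with $\sigma>0$ exists exactly when $b>\sqrt3$. It then has $\sigma<\pi$ and satisfies Eq. (17).

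By compactness and $C^2$ convergence, for large $a$ we also have $\kappa_*''>0$ at every zero of $\kappa_*'$ with $0\le\sigma\le8$. Hence $\kappa_*$ has a unique global minimizer, and it lies at $s=0$ exactly when $\kappa_*'(0)\ge0$. By Eq. (A7), this means $h\le h_2$.

It remains to locate $h_{1,2}$. We have $\kappa_0=1+b/2a+O(a^{-2})$ and $B=(\kappa_0-1)z+\kappa_0\Omega$. Thus $\int B^2=b^2a/12+O(1)$ and $\int u^2=a/4+O(1)$, so $I=b^2/3+O(1/a)$. This gives Eq. (16) and shows that $h_2$ stays bounded. Larger $h$ are covered by Theorem 1(b). Part (b) follows, and so does part (c) for finite $b$.

For part (d), Eq. (13) shows that $2a^2\varepsilon_k^2\to\sigma(\Lambda-L\delta)$ uniformly on bounded intervals of $\sigma$. The second bracket in Eq. (14) is $(\sigma\Lambda)'$. At the minimum of $\Lambda$ it equals $\Gamma$ and has the positive derivative $\sigma\Lambda''$, so $\Gamma_m<\Gamma$. For $\Gamma_m<L\delta<\Gamma$, the limit function vanishes at $\sigma=0$, is positive for $\sigma>0$, decreases on some interval, and tends to infinity. Uniform convergence then gives a local maximum of $\varepsilon_k$ followed by a local minimum.

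*Infinite $h$.* For large $a$ we have $F_0>2$ on $\sigma\le1$, so only $1\le\sigma\le8$ matters. In a complex neighborhood of this interval, $1/\lambda$ is analytic and $O(a^{-1/2})$. As above, $a(\kappa_*-1)$ converges in $C^2$, now to the strictly convex function $\sigma/4+\pi^2/4\sigma$. The minimizer is therefore unique and tends to $\sigma=\pi$, which completes part (c).

Finally, Eq. (11) reads $x\tan x=\eta\sqrt{\sigma a}+\sigma/2$. It gives

$$F_0=\frac{\pi^2}{4\sigma}\Big(1-\frac{2}{\eta\sqrt{\sigma a}}\Big)+O(a^{-1}).$$

Minimizing $\sigma/4+F_0$ yields the second formula in Eq. (15). ∎
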